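# Surviving Many Failures in Directed Graphs: Sublinear Approximations for Directed Steiner Network with Large Requirements

Claude

*Autonomous unpublished manuscript*

## Abstract

A network that has to survive $k-1$ link failures needs $k$ disjoint paths between its terminals. In undirected graphs, the cheapest such network can be approximated within a factor of 2 for every $k$ [Jain, Combinatorica'01]. Much less is known in directed graphs.

We study Directed Steiner Network ($k$-DSN): given an $n$-vertex directed graph with edge costs and a requirement $r(s,t)\le k$ for each ordered pair, find a cheapest subgraph with $r(s,t)$ edge-disjoint $s$-$t$ paths for all pairs. Randomized rounding gives an $O(n)$ approximation. Feldman, Kortsarz and Nutov [SODA'09; JCSS] obtained a sublinear ratio for $k=1$ and left higher requirements open.

We give an $O(k^{3/4}n^{7/8}\log^8 n)$ approximation whose running time is polynomial even when $k$ is part of the input. The ratio is sublinear for all $k\le n^{1/6-\varepsilon}$. For simple directed graphs with unit costs, we give an $O(n^{4/5}\log^2 n)$ approximation with no restriction on the requirements.

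We build on the LP-guided tree embedding of Grandoni and Laekhanukit [STOC'17], in which each edge of a shallow tree carries a fractional image in the input graph. Their decomposition into divergent trees is unavailable for several failures. We instead map the rounded tree back on demand, by augmenting paths, and bound the number of augmentations by a dimension argument. When no cheap augmenting path exists, the fractional images yield a violated LP constraint.

## 1 Introduction

Survivable network design asks for a cheap network in which prescribed pairs of vertices stay connected when some links fail. For undirected graphs with edge failures, Jain's iterative rounding [Jai01] gives a 2-approximation, however large the requirements are. This paper is about the directed version.

**Definition 1.** In the *Directed Steiner Network* problem ($k$-DSN), we are given a directed graph $G=(V,E)$ on $n$ vertices, possibly with parallel edges, edge costs $c_e\ge0$, and requirements $r(s,t)\in\{0,\dots,k\}$ for ordered pairs $s\neq t$. The goal is to find a min-cost $H\subseteq E$ that contains $r(s,t)$ edge-disjoint $s$-$t$ paths for every pair. The number $k$ is part of the input.

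The case $k=1$ is Directed Steiner Forest. For every $k$, rounding the cut LP gives an $O(n)$ approximation (Appendix A). The factor $n$ pays for a union bound over the $2^n$ cuts.

Feldman, Kortsarz and Nutov [FKN12] were the first to beat this bound for $k=1$, and they left higher requirements as an open problem. We know of no published algorithm with ratio $n^{1-\delta}$, for a constant $\delta>0$, that handles arbitrary pairs and requirements above one. Our focus is on requirements that grow with $n$. In that regime the failure sets cannot be enumerated, and losses exponential in $k$ are unaffordable.

### 1.1 Our Results and Techniques

Our main result is a sublinear ratio for polynomially large requirements.

**Theorem 2.** *There is a randomized $O(k^{3/4}n^{7/8}\log^8 n)$-approximation algorithm for $k$-DSN that runs in expected polynomial time.*

The ratio is $n^{1-\Omega(\varepsilon)}$ whenever $k\le n^{1/6-\varepsilon}$. For $k\ge n^{1/6}$ the theorem does not improve on $O(n)$. The usual splitting of vertices gives the same result for internally vertex-disjoint paths. With unit costs we remove the dependence on $k$.

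**Theorem 3.** *There is a randomized $O(n^{4/5}\log^2 n)$-approximation algorithm, running in expected polynomial time, for $k$-DSN on simple directed graphs with unit costs and arbitrary requirements.*

Our starting point is the algorithm of Grandoni and Laekhanukit [GL17] for the rooted problem with $k=2$. They write an LP over a shallow tree and give each tree edge a fractional image in $G$. They round on the tree, map the chosen edges back to $G$, and check feasibility one failure at a time. We follow this plan with a tree of depth two. Its first level selects an expensive edge on a path of the optimum. Its second level selects the first and last edges of non-negligible cost on that path.

In [GL17], the image of a tree edge is a distribution over paths. This is justified by divergent trees [GT16]: two fixed arborescences suffice to avoid any single failure. No such statement holds for two failures. Take directed paths $u_1\dots u_n$ and $v_1\dots v_n$ with rungs $u_iv_i$. Deleting $u_iu_{i+1}$ and $v_{i-1}v_i$ leaves a unique $u_1$-$v_n$ path, which uses rung $i$. So $\Omega(n)$ different paths may be needed for one pair.

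We therefore let the image of a tree edge be a fractional *subgraph* of bounded cost, and we do not sample from it. When the current solution has a violated cut, we look for a cheap augmenting path between the sampled edges on its two sides. There are two outcomes.

- If such a path exists, we buy it. The connectivities between subsets of two terminal sets $Z,Z'$ can increase at most $|Z||Z'|$ times (Lemma 5), which bounds the number of purchases.
- Otherwise, the distance levels of the residual graph form a long family of small cuts. No cheap fractional image can bypass all of $O(\log n)$ well-chosen levels. These levels define a violated LP constraint.

The constraints that arise have descriptions of $k\cdot\mathrm{polylog}\,n$ bits, so the union bound is over far fewer events than $2^n$. Paths made only of cheap edges are handled by random sampling and a sparse preserver (Lemma 4).

Several ingredients come from earlier work:

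- The split into expensive paths, thick regions and thin regions, and the counting of cuts in thin regions, are from [FKN12, BBM+13].
- Our tree rounding combines the top-down rounding of [GKR00] with the bucketing used for junction trees in [CHKS10, CEGS11].
- Analysing a tree rounding against a fixed failure set goes back to [CGL15].
- Interleaving rounding with the ellipsoid method is due to [CFLP00].
- Lemma 4 is a variant of the in-degree reductions of Lovász [Lov73] and Baswana, Choudhary and Roditty [BCR18].
- The transfer matrix in Lemma 5 comes from network coding [KM03, CLL13]. Kratsch and Wahlström [KW20] use related linear algebra to cover all minimum cuts between terminals.

### 1.2 Related Work

For Directed Steiner Forest with $h$ pairs, Chekuri et al. [CEGS11] gave an $O(h^{1/2+\varepsilon})$ approximation. In terms of $n$, the ratio $O(n^{4/5+\varepsilon})$ of [FKN12] was improved to $O(n^{2/3+\varepsilon})$ by Berman et al. [BBM+13]. For unit costs, ratios $O(n^{3/5+\varepsilon})$ [CDKL20] and $O(n^{4/7+\varepsilon})$ [AB18] are known. For $k=1$ these bounds in $n$ are better than ours. Dodis and Khanna [DK99] showed that this case is already as hard as Label Cover.

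Algorithms for higher connectivity mostly assume that all pairs share a root. Besides [GL17], there are algorithms for shallow instances [Lae16] and for quasi-bipartite graphs [CLWZ20]. Liao et al. [LCLZ22] proved that the rooted problem with large $k$ is hard to approximate within $\Omega(h/\log h)$ unless $\mathrm{NP}=\mathrm{ZPP}$. The trivial $h$-approximation is thus nearly optimal in terms of $h$, which makes $n$ the parameter of interest.

Preserving single-source reachability under $k$ failures takes $\Theta(2^kn)$ edges in the worst case [BCR18]; see [HSW25] for strong connectivity. This is why we cannot treat thick regions with fault-tolerant reachability preservers.

**Notation.** For $\Gamma\subseteq E$ and $Y\subseteq V$, let $\delta_\Gamma(Y)$ be the set of edges of $\Gamma$ that leave $Y$. A set $S$ is a *violated cut* of $H$ if $|\delta_H(S)|<r(s,t)$ for some $s\in S$ and $t\notin S$. By Menger's theorem, $H$ is feasible if and only if it has no violated cut, and a violated cut can be found by maximum flows. We assume that the instance is feasible, that $G$ has no loops, and that $n$ exceeds a suitable constant.

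## 2 Preserving and Increasing Connectivity

A *pin* is a labelled copy of a vertex, and several pins may sit at the same vertex. For a set $P$ of pins and $Y\subseteq V$, we write $P\cap Y$ and $P\setminus Y$ for the pins of $P$ that sit inside and outside $Y$. Let
$$d_\Gamma(P,Y)=|\delta_\Gamma(Y)|+|P\setminus Y|.$$

Given sets of pins $P$ and $P'$, add to $\Gamma$ a source $\sigma$ with one edge to each pin of $P$, and a sink $\sigma'$ with one edge from each pin of $P'$. We call the new edges *stubs*, and give all edges unit capacity. The maximum flow value in this network is
$$\lambda_\Gamma(P,P')=\min_{Y\subseteq V}\big(d_\Gamma(P,Y)+|P'\cap Y|\big).$$

**Lemma 4.** *Given $\Gamma\subseteq E$ and a set $Z$ of pins, one can find in polynomial time a set $J\subseteq\Gamma$ with $|J|\le n|Z|$ and the following property. If $P\subseteq Z$, $S\subseteq V$, and $Y$ minimizes $d_\Gamma(P,\cdot)$ over the subsets of $S$, then*
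$$d_\Gamma(P,Y)\le d_J(P,S)\qquad\text{and}\qquad\delta_\Gamma(Y)\subseteq J.$$

*Proof.* Process the vertices one at a time. Let $\Gamma_1$ be the current edge set and $v$ the next vertex. Attach $\sigma$ to all pins of $Z$, and compute an integral acyclic maximum flow from $\sigma$ to $v$. Delete the edges of $\Gamma_1$ that enter $v$ and carry no flow, obtaining $\Gamma_2$. At most $|Z|$ edges entering $v$ remain, so the final set $J$ has at most $n|Z|$ edges.

We claim that for all $P\subseteq Z$ and $X\subseteq V$,
$$\text{some }X'\subseteq X\text{ satisfies }d_{\Gamma_1}(P,X')\le d_{\Gamma_2}(P,X).\tag{$*$}$$
If $v\in X$, no deleted edge leaves $X$, and we take $X'=X$.

Suppose $v\notin X$. Let $U\subseteq V\setminus\{v\}$ be the set of vertices reachable from $\sigma$ in the residual network of $\Gamma_1$. No deleted edge has its tail in $U$, since $v$ is not reachable. The flow survives in $\Gamma_2$, so $U$ minimizes $d_{\Gamma_2}(Z,\cdot)$ among the sets that avoid $v$. Moreover,
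$$d_{\Gamma_2}(P,X\cap U)+d_{\Gamma_2}(Z,X\cup U)\le d_{\Gamma_2}(P,X)+d_{\Gamma_2}(Z,U).$$
For the edge terms this is submodularity. A pin of $P$ contributes equally to both sides, and a pin of $Z\setminus P$ contributes at least as much on the right. Since $v\notin X\cup U$, we get $d_{\Gamma_2}(P,X\cap U)\le d_{\Gamma_2}(P,X)$. No deleted edge leaves $X\cap U$, so $X'=X\cap U$ proves $(*)$.

By induction, $(*)$ holds with $\Gamma,J$ in place of $\Gamma_1,\Gamma_2$. Taking $X=S$ gives the first conclusion. Taking $X=Y$ gives $d_\Gamma(P,Y)\le d_J(P,Y)$, and hence $\delta_\Gamma(Y)\subseteq J$. ∎

We call $J$ an *out-preserver* of $\Gamma$ for $Z$. An *in-preserver* is obtained by applying the lemma with all edges reversed.

The next lemma bounds how often connectivity between pins can increase, regardless of the size of the graph.

**Lemma 5.** *Let $Z,Z'$ be sets of pins and let $\Gamma_0\subseteq\Gamma_1\subseteq\dots\subseteq\Gamma_N\subseteq E$. Suppose that for each $i\ge1$ there are $P\subseteq Z$ and $P'\subseteq Z'$ with $\lambda_{\Gamma_{i-1}}(P,P')<\lambda_{\Gamma_i}(P,P')$. Then $N\le|Z||Z'|$.*

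*Proof.* Add the stubs of $Z$ and $Z'$ to the graph. Introduce an indeterminate $\xi_{ef}$ for each pair of edges, stubs included, such that the head of $e$ is the tail of $f$. The *weight* of a walk is the product of $\xi_{ef}$ over its pairs of consecutive edges.

For $z\in Z$ and $z'\in Z'$, let $M_i(z,z')$ be the total weight of the walks that start with the stub of $z$, continue in $\Gamma_i$, and end with the stub of $z'$. This is an element of the power series ring $\mathbb Q[[\xi]]$, which is an integral domain. Over its field of fractions,
$$\operatorname{rank}M_i[P,P']=\lambda_{\Gamma_i}(P,P').$$

To see that the rank is at most $\lambda=\lambda_{\Gamma_i}(P,P')$, fix a minimum cut and split each walk at its first edge in the cut. This writes $M_i[P,P']$ as a product of two matrices with inner dimension $\lambda$. For the converse, take $\lambda$ edge-disjoint $\sigma$-$\sigma'$ paths, and set to zero every $\xi_{ef}$ such that $e,f$ are not consecutive on one of them. The submatrix indexed by the stubs of these paths becomes diagonal, with monomials on the diagonal. So its determinant is nonzero.

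Let $I_i$ be the ideal of rational polynomials in $|Z||Z'|$ variables that vanish at the entries of $M_i$. It is prime, being the kernel of a homomorphism into a domain. The matrix $M_{i-1}$ arises from $M_i$ by setting some indeterminates to zero, so $I_i\subseteq I_{i-1}$. By the rank formula, some minor vanishes at $M_{i-1}$ but not at $M_i$, so the inclusion is strict.

A polynomial ring in $D$ variables over a field has Krull dimension $D$: a chain of prime ideals has at most $D$ strict inclusions [Eis95, Theorem 13.1]. Hence $N\le|Z||Z'|$. ∎

## 3 An LP-relaxation for $k$-DSN

If $k>n^{1/6}$, Theorem 2 follows from Appendix A, so assume $k\le n^{1/6}$. Among parallel edges we keep the $k$ cheapest. This does not change the optimum and ensures $|E|\le n^3$.

The union of min-cost flows for the individual pairs costs between $\mathrm{OPT}$ and $n^2\,\mathrm{OPT}$. Unless its cost is zero, it gives $O(\log n)$ guesses $\tau$, one of which lies in $[\mathrm{OPT},2\,\mathrm{OPT}]$. We try them all and output the cheapest solution found. Fix a guess, scale so that $\tau=1$, and delete the edges of cost more than 1. If the instance becomes infeasible, discard the guess.

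Set
$$q_1=\lceil n^{1/4}k^{-1/2}\rceil,\qquad q_2=\lceil n^{3/8}k^{-1/4}\rceil\ge q_1.$$
An edge is *heavy* if it costs more than $1/q_1$, and *light* otherwise. It is *tiny* if it costs at most $1/q_2$. Let $E_L$ and $E_T$ be the sets of light and tiny edges. We also fix
$$L_1=\lceil\log_2 4q_1\rceil,\qquad L=L_1+\lceil\log_2 4q_2\rceil,\qquad w=\lceil 5k+14k(L+1)\log_2n\rceil.$$

**Tests.** A *test* is a triple $(A,B,W)$, where $A,B\subseteq V$ are disjoint, $W\subseteq E$, $|W|\le w$ and $|A|+|B|\le2w+2$. There are at most $(|E|+1)^w(2n+1)^{2w+2}\le n^{10w}$ tests. A test is *valid* if every feasible solution contains an $A$-$B$ path that avoids $W$. Valid tests arise from violated cuts as follows.

**Lemma 6.** *Let $S$ be a violated cut of $H$ for the pair $(s,t)$, and let $\delta_H(S)\subseteq W\subseteq H$ with $|W|\le w$. Call $s$, $t$ and the endpoints of the edges of $W$* ports. *Let $A$ and $B$ be the sets of ports inside and outside $S$. Then every $s$-$t$ path that avoids $\delta_H(S)$ has an $A$-$B$ subpath that avoids $W$. In particular, $(A,B,W)$ is a valid test.*

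*Proof.* The path starts in $A$ and ends in $B$, so it has a subpath from $A$ to $B$ with no internal port. If this subpath contains an edge of $W$, it consists of that edge alone. The edge is then in $H$ and leaves $S$, a contradiction. Since $|\delta_H(S)|<r(s,t)$, every feasible solution has an $s$-$t$ path that avoids $\delta_H(S)$. ∎

We call $(A,B,W)$ the *test of $S$ and $W$*.

**The shallow tree.** The tree $\hat T$ has depth two. The children of its root are the heavy edges. For each non-tiny edge $g$, a heavy edge $e$ has two children:

- an *out-leaf* $(e,g)^+$, which stands for a connection from $\mathrm{head}(e)$ to $\mathrm{head}(g)$;
- an *in-leaf* $(e,g)^-$, which stands for a connection from $\mathrm{tail}(g)$ to $\mathrm{tail}(e)$.

All variables lie in $[0,1]$. There is a variable $x_f$ for each $f\in E$, and a variable $y_\nu$ for each non-root node $\nu$ of $\hat T$. Each leaf $\nu$ also has a vector $x^\nu\in[0,1]^E$, its *fractional image* in $G$. The basic constraints are
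$$\sum_{f\in E}c_fx_f\le1,\qquad\sum_{e\text{ heavy}}y_e\le q_1,\tag{1}$$
$$\sum_g y_{(e,g)^+}\le q_2y_e,\qquad\sum_g y_{(e,g)^-}\le q_2y_e\qquad\text{for each heavy }e,\tag{2}$$
$$\sum_{f\in E}c_fx^\nu_f\le y_\nu\qquad\text{for each leaf }\nu.\tag{3}$$

**The value of a test.** Fix a test $(A,B,W)$. Let $\varphi$ be the maximum value of an $A$-$B$ flow in $E_L\setminus W$ with capacities $x$.

For an out-leaf $\nu=(e,g)^+$, set $p_\nu=0$ if $g\in W$ or if $\mathrm{head}(g)$ cannot reach $B$ in $E_T\setminus W$. Otherwise, let $p_\nu$ be the smaller of $y_\nu$ and the maximum value of a flow from $\mathrm{head}(e)$ to $\mathrm{head}(g)$ in $E\setminus W$ with capacities $x^\nu$. This flow value is infinite if the two vertices coincide.

For an in-leaf $\nu=(e,g)^-$ the definition is symmetric. We require $g\notin W$ and that $A$ can reach $\mathrm{tail}(g)$ in $E_T\setminus W$, and the flow goes from $\mathrm{tail}(g)$ to $\mathrm{tail}(e)$.

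For a heavy edge $e$, set $p_e=0$ if $e\in W$, and otherwise
$$p_e=\min\Big\{y_e,\ \sum_gp_{(e,g)^+},\ \sum_gp_{(e,g)^-}\Big\}.$$
The *value* of the test is $\varphi+\sum_ep_e$. The relaxation LP-DSN consists of (1)–(3) and
$$\varphi+\sum_{e\text{ heavy}}p_e\ge1\qquad\text{for every valid test.}\tag{4}$$

The value of a test is the optimum of a polynomial-size maximization LP with coefficients in $\{0,\pm1\}$, in which $x$, $y$ and $x^\nu$ appear only on the right-hand side. By duality, it is the minimum of finitely many linear functions of polynomial encoding length. So LP-DSN defines a polytope, and a valid test of value less than 1 yields a separating inequality in polynomial time.

**Lemma 7.** *If $\mathrm{OPT}\le1$, then LP-DSN is feasible.*

*Proof.* Let $H^*$ be an optimal solution and $x$ its indicator vector. Set $y_e=1$ for the heavy edges $e\in H^*$. For such $e$ and each non-tiny $g\in H^*$, set $y_\nu=1$ and $x^\nu=x$ for both leaves $\nu=(e,g)^\pm$. All other variables are zero. Constraints (1)–(3) hold because $H^*$ has at most $q_1$ heavy edges and at most $q_2$ non-tiny edges.

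Given a valid test, let $Q$ be an $A$-$B$ path in $H^*\setminus W$. If all its edges are light, then $\varphi\ge1$. Otherwise, let $e$ be a heavy edge of $Q$, and let $g_1,g_2$ be the first and last non-tiny edges of $Q$. The subpaths of $Q$ show that $p_{(e,g_1)^-}=p_{(e,g_2)^+}=1$, so $p_e=1$. ∎

## 4 Approximation Algorithm: Rounding via On-Demand Embedding

We do not solve LP-DSN directly. Algorithm 1 takes any point that satisfies (1)–(3), and returns either a feasible solution or a valid test. We show that, with probability at least $1/2$, the solution is cheap or the test is violated. The algorithm uses the parameters
$$\rho=\lceil10^4w\ln n\rceil=O(k\log^3n),\qquad\alpha=\rho+\lceil k^{3/4}n^{7/8}\rceil.$$

**Algorithm 1: Round $k$-DSN**

1. Sample a set $H_0$ of light edges (Section 4.1).
2. Round $\hat T$ to obtain edge sets $Z$ and $D^+_\ell,D^-_\ell$ for $0\le\ell\le L$ (Section 4.2). Let $K$ be the union of these sets.
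3. Let $\Gamma=E_T\cup K$. Compute an out-preserver $J^+$ of $\Gamma$, with one pin at the head of each edge of $Z$. Compute an in-preserver $J^-$ of $\Gamma$, with one pin at the tail of each edge of $Z$. Let $H=H_0\cup K\cup J^+\cup J^-$.
4. If $H$ is feasible, return it. Otherwise find a violated cut $S$.
5. Run the mapping step for $S$ (Section 4.3). If it buys edges, add them to $K$ and go to Step 3.
6. Otherwise the mapping step yields edge sets $W^+$ and $W^-$. With $W_0$ as in Section 4.1, return the test of $S$ and $W=W_0\cup W^+\cup W^-$.

The preservers in Step 3 are recomputed each time, and the old ones are discarded.

The construction is symmetric under reversing all edges. Reversal exchanges heads with tails, $+$ with $-$, $A$ with $B$, and $S$ with $V\setminus S$.

### 4.1 Sampling Light Edges

Put each light edge $f$ into a set $X$ independently with probability $\min\{1,4\alpha x_f\}$. Put each vertex into a set $R$ independently with probability $\rho/\alpha$, and regard the vertices of $R$ as pins. Let $H_0$ be the union of $X$ with an out-preserver and an in-preserver of $E_L$ for $R$.

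Given $H\supseteq H_0$ and $S$ with $|\delta_H(S)|<k$, we define $W_0$ as follows. Let $Y_0$ minimize $d_{E_L}(R\cap S,\cdot)$ over the subsets of $S$; this is a minimum cut computation. By Lemma 4,
$$|\delta_{E_L}(Y_0)|+|(R\cap S)\setminus Y_0|<k\qquad\text{and}\qquad\delta_{E_L}(Y_0)\subseteq H.\tag{5}$$
Let $W_0$ consist of $\delta_H(S)$, $\delta_{E_L}(Y_0)$, and the analogous set of edges obtained in the reversed graph. Then $W_0\subseteq H$ and $|W_0|\le3k$.

**Lemma 8.** *With probability at least $7/8$, the following holds simultaneously for all such $H$ and $S$. Every test $(A,B,W)$ with $A\subseteq S$, $B\cap S=\emptyset$ and $W\supseteq W_0$ has $\varphi<1/2$.*

*Proof.* For a test, let $M$ be the set of vertices that lie on $A$-$B$ walks in $E_L\setminus W$. The set $M$ and the value $\varphi$ do not depend on the random choices. Consider two events.

- (a) If $|M|>\alpha$, then $|M\cap R|\ge2k$.
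- (b) If $|M|\le\alpha$ and $\varphi\ge1/2$, then $X\setminus W$ contains an $A$-$B$ path.

Since $\rho/2\ge2k$, the Chernoff bound shows that (a) fails with probability at most $e^{-\rho/8}$.

For (b), consider a set $U$ with $A\cap M\subseteq U\subseteq M\setminus B$. All flow paths stay in $M$, so the edges of $E_L\setminus W$ from $U$ to $M\setminus U$ have total $x$-value at least $1/2$. The set $X$ misses all of them with probability at most $e^{-2\alpha}$. If this happens for no $U$, the required path exists. So (b) fails with probability at most $2^\alpha e^{-2\alpha}\le e^{-\rho}$.

By the union bound, (a) and (b) hold for all $n^{10w}$ tests with probability at least $7/8$. Assume this, and take a test as in the statement.

No vertex of $Y_0$ can reach $B$ in $E_L\setminus W$. By (5), $M$ therefore contains fewer than $k$ vertices of $R\cap S$. By symmetry, it contains fewer than $k$ vertices of $R\setminus S$. Hence $|M|\le\alpha$ by (a). If $\varphi\ge1/2$, then (b) gives an $A$-$B$ path in $H\setminus W$. This path leaves $S$, which is impossible because $\delta_H(S)\subseteq W$. ∎

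### 4.2 Rounding on the Tree

We perform $\rho$ independent rounds, each with two stages. All draws within a stage are independent.

1. For each heavy edge $e$ and each $0\le i\le L_1$, draw $(e,i)$ with probability $2^{-i}y_e$.
2. For each drawn $(e,i)$, each child $\nu$ of $e$ and each $0\le\ell\le L$, draw $(\nu,\ell)$ with probability $\min\{1,2^{i-\ell}y_\nu/y_e\}$.

Let $Z$ be the set of heavy edges drawn in the first stage of some round. Let $D^+_\ell$ be the set of edges $g$ such that some pair $((e,g)^+,\ell)$ is drawn, and define $D^-_\ell$ likewise. Put
$$\Delta=\sum_{\ell=0}^L2^\ell\big(|D^+_\ell|+|D^-_\ell|\big).$$
Summing the probabilities and using (1) and (2) gives
$$\mathbb E|Z|\le2\rho q_1,\qquad\mathbb E\,\Delta\le\rho(L+1)^2\sum_{\nu\text{ leaf}}y_\nu\le2\rho(L+1)^2q_1q_2.\tag{6}$$

For a given test, a pair $(\nu,\ell)$ is *good* if $p_\nu\ge2^{-\ell}y_\nu>0$.

**Lemma 9.** *With probability at least $7/8$, the following holds for every test with $\sum_ep_e\ge1/2$. Some $e\in Z\setminus W$ has both an out-leaf and an in-leaf that occur in good drawn pairs.*

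*Proof.* We use the following fact. Let $0\le a_j\le b_j$, with $\sum_ja_j\ge1/2$ and $\sum_jb_j\le2^{L'}/4$. Draw each pair $(j,\ell)$, for $0\le\ell\le L'$, independently with probability $\min\{1,2^{-\ell}b_j\}$. Then with probability at least $1/9$, some drawn pair satisfies $a_j\ge2^{-\ell}b_j>0$.

Indeed, the indices with $a_j<2^{-L'}b_j$ contribute at most $1/4$ to $\sum_ja_j$. For any other $j$ with $b_j>0$, let $\ell(j)$ be the least $\ell\ge0$ with $a_j\ge2^{-\ell}b_j$. Then $2^{-\ell(j)}b_j\ge a_j/2$, so these quantities sum to at least $1/8$. Some pair $(j,\ell(j))$ is thus drawn with probability at least $1-e^{-1/8}>1/9$.

Fix a test and a round. Apply the fact with $a_e=p_e$, $b_e=y_e$ and $L'=L_1$. With probability at least $1/9$, we draw a pair $(e,i)$ with $p_e\ge2^{-i}y_e>0$. In particular $e\notin W$.

Condition on the first stage and fix such a pair. For the out-leaves $\nu$ of $e$, put $a_\nu=2^ip_\nu/y_e$ and $b_\nu=2^iy_\nu/y_e$. Then $\sum a_\nu\ge2^ip_e/y_e\ge1$, and $\sum b_\nu\le2^{L_1}q_2\le2^L/4$ by (2). So a good pair is drawn among the out-leaves with probability at least $1/9$. The same holds independently for the in-leaves.

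A round therefore succeeds with probability at least $1/729$. All rounds fail with probability at most $e^{-\rho/729}\le n^{-13w}$, and the union bound over the tests completes the proof. ∎

### 4.3 Mapping Back to the Graph

We describe the step for out-leaves, which either buys edges or produces $W^+$. If it buys nothing, the same step is run in the reversed graph, where it either buys edges or produces $W^-$. Here we identify each edge of $Z$ or $D^+_\ell$ with a pin at its head.

Let $P$ be the set of edges of $Z$ whose heads are in $S$. Let $Y$ minimize $d_\Gamma(P,\cdot)$ over the subsets of $S$. By Lemma 4, $d_\Gamma(P,Y)\le|\delta_{J^+}(S)|<k$ and $\delta_\Gamma(Y)\subseteq H$. Initialize $W^+=\delta_\Gamma(Y)$.

Now consider each $\ell=0,\dots,L$ in turn. Let $P'_\ell$ be the set of edges of $D^+_\ell$ whose heads are outside $Y$. The cut $Y$ shows that $\lambda_\Gamma(P,P'_\ell)<k$. Compute an integral maximum flow in the network that defines $\lambda_\Gamma(P,P'_\ell)$. Give every residual arc length zero, and add each edge $f\in E\setminus\Gamma$ as an arc of length $c_f$. Let $\mathrm{dist}(v)$ be the distance from $\sigma$ to $v$.

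**Case 1: $\mathrm{dist}(\sigma')\le2^{\ell+1}$.** Buy the edges of $E\setminus\Gamma$ on a shortest $\sigma$-$\sigma'$ path, and end the step. We call this a purchase of *type* $(+,\ell)$. It costs at most $2^{\ell+1}$. The path becomes an augmenting path, so $\lambda_\Gamma(P,P'_\ell)$ increases.

**Case 2: $\mathrm{dist}(\sigma')>2^{\ell+1}$.** For $\theta\in[0,2^{\ell+1})$, let $U_\theta=\{v\in V:\mathrm{dist}(v)\le\theta\}$, and define the edge set
$$C_\theta=\delta_\Gamma(U_\theta)\ \cup\ (P\setminus U_\theta)\ \cup\ (P'_\ell\cap U_\theta).$$
We say that $\theta$ *blocks* an out-leaf $\nu$ if
$$\sum_{f\in\delta_{E\setminus\Gamma}(U_\theta)}x^\nu_f<2^{-\ell}y_\nu.$$
Choose a set $\Theta_\ell$ as in the next lemma, and add $C_\theta$ to $W^+$ for all $\theta\in\Theta_\ell$.

**Lemma 10.** *In Case 2, $|C_\theta|<k$ and $C_\theta\subseteq H$ for every $\theta$. Moreover, one can find in polynomial time a set $\Theta_\ell$ of at most $7\log_2n$ values such that every out-leaf $\nu$ with $y_\nu>0$ is blocked by one of them.*

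*Proof.* No residual arc leaves $U_\theta\cup\{\sigma\}$, so this set is a minimum cut. That is,
$$d_\Gamma(P,U_\theta)+|P'_\ell\cap U_\theta|=\lambda_\Gamma(P,P'_\ell)<k,$$
and so $|C_\theta|<k$. Passing to a subset of $U_\theta$ cannot increase the second term. Hence $U_\theta$ minimizes $d_\Gamma(P,\cdot)$ over its own subsets, and Lemma 4 gives $\delta_\Gamma(U_\theta)\subseteq J^+$. The other edges of $C_\theta$ belong to $K$. Thus $C_\theta\subseteq H$.

Choose $\theta$ uniformly at random. An edge $f=uv\notin\Gamma$ leaves $U_\theta$ only if $\mathrm{dist}(u)\le\theta<\mathrm{dist}(v)\le\mathrm{dist}(u)+c_f$. This has probability at most $c_f/2^{\ell+1}$. By (3) and Markov's inequality, each out-leaf with $y_\nu>0$ is blocked with probability at least $1/2$.

So for any collection of such leaves, one of the at most $n+1$ distinct sets $U_\theta$ blocks at least half of them. There are at most $|E|^2\le n^6$ out-leaves, and the greedy choice blocks them all within $7\log_2n$ steps. ∎

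If nothing is bought, then $W^+\subseteq H$ and $|W^+|\le k+7k(L+1)\log_2n$, and likewise for $W^-$. The set $W$ in Step 6 therefore satisfies $\delta_H(S)\subseteq W\subseteq H$ and $|W|\le w$. By Lemma 6, the returned test is valid. Each purchase adds a new edge to $K$, so Algorithm 1 runs in polynomial time.

### 4.4 Analysis

We first bound the cost.

**Lemma 11.** *With probability at least $3/4$, every set $H$ formed in Step 3 costs $O(k^{3/4}n^{7/8}\log^8n)$.*

*Proof.* Consider the purchases of type $(+,\ell)$. Let $\Gamma_0$ be the initial value of $\Gamma$, and let $\Gamma_i$ be its value just after the $i$-th such purchase. Since $\Gamma$ only grows, this sequence satisfies the hypothesis of Lemma 5 with pin sets $Z$ and $D^+_\ell$. So there are at most $|Z||D^+_\ell|$ purchases of this type. The same argument applies to type $(-,\ell)$.

Each of the initial edges of $K$ costs at most 1, so
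$$c(K)\le|Z|+\Delta+2|Z|\Delta.$$
The two preservers in $H_0$ have at most $n|R|$ edges each, all light. The sets $J^+$ and $J^-$ have at most $n|Z|$ edges each, and those outside $K$ are tiny. Therefore
$$c(H)\le c(X)+\frac{2n|R|}{q_1}+c(K)+\frac{2n|Z|}{q_2}.$$

We have $\mathbb E\,c(X)\le4\alpha$ and $\mathbb E|R|=n\rho/\alpha$, together with (6). By Markov's inequality, with probability at least $3/4$ none of $c(X)$, $|R|$, $|Z|$ and $\Delta$ exceeds 16 times its bound. In that case
$$c(H)=O\Big(\alpha+\frac{n^2\rho}{\alpha q_1}+\rho^2L^2q_1^2q_2+\frac{n\rho q_1}{q_2}\Big).$$
Since $\rho=O(k\log^3n)$ and $L=O(\log n)$, each term is $O(k^{3/4}n^{7/8}\log^8n)$. ∎

It remains to show that an infeasible outcome exposes a violated constraint.

**Lemma 12.** *If the events of Lemmas 8 and 9 hold and Algorithm 1 returns a test, then that test has value less than 1.*

*Proof.* Lemma 8 gives $\varphi<1/2$. Suppose for contradiction that $\sum_ep_e\ge1/2$, and let $e\in Z\setminus W$ be given by Lemma 9.

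Since $e\in H$ and $\delta_H(S)\subseteq W$, the edge $e$ does not leave $S$. So $\mathrm{head}(e)\in S$ or $\mathrm{tail}(e)\notin S$. By symmetry we may assume the former, which means that $e\in P$.

Let $(\nu,\ell)$ be a good drawn pair with $\nu=(e,g)^+$. Then $g\in D^+_\ell$. As $p_\nu>0$, we have $g\notin W$, and $\mathrm{head}(g)$ can reach $B$ in $E_T\setminus W$. No vertex of $Y$ can do so, because $E_T\subseteq\Gamma$, $\delta_\Gamma(Y)\subseteq W$ and $B\cap Y=\emptyset$. Hence $g\in P'_\ell$.

Let $\theta\in\Theta_\ell$ block $\nu$. Neither $e$ nor $g$ is in $C_\theta\subseteq W$, so $\mathrm{head}(e)\in U_\theta$ and $\mathrm{head}(g)\notin U_\theta$. Also $\delta_\Gamma(U_\theta)\subseteq W$. A flow from $\mathrm{head}(e)$ to $\mathrm{head}(g)$ that avoids $W$ must therefore leave $U_\theta$ on edges outside $\Gamma$. It follows that
$$p_\nu\le\sum_{f\in\delta_{E\setminus\Gamma}(U_\theta)}x^\nu_f<2^{-\ell}y_\nu.$$
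This contradicts the goodness of $(\nu,\ell)$. ∎

*Proof of Theorem 2.* Run the ellipsoid method on LP-DSN. At a query point, first check the variable bounds and (1)–(3). If they hold, repeat Algorithm 1 until one of two things happens:

- It returns a feasible solution within the cost bound of Lemma 11. We stop and output this solution.
- It returns a test of value less than 1. We pass the corresponding inequality to the ellipsoid method.

Both conditions can be checked in polynomial time. By Lemmas 8, 9, 11 and 12, each repetition succeeds with probability at least $1/2$.

Consider a polytope defined by inequalities of polynomial encoding length. If polynomially many consecutive query points are all separated from it, the ellipsoid method certifies that it is empty [GLS88, Theorem 6.4.1]. By Lemma 7 this cannot happen when $\tau\ge\mathrm{OPT}$. So for the guess with $\mathrm{OPT}\le\tau\le2\,\mathrm{OPT}$, we obtain a feasible solution of cost $O(k^{3/4}n^{7/8}\log^8n)\cdot\mathrm{OPT}$. ∎

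## 5 Unit Costs and Arbitrary Requirements

With unit costs, large requirements force a large optimum. This offsets the dependence on $k$ in Section 4.1.

*Proof of Theorem 3.* In a simple directed graph, all requirements are less than $n$. Split the pairs into $O(\log n)$ classes, where class $\kappa$, a power of two, contains the pairs with $\kappa/2<r(s,t)\le\kappa$. It suffices to satisfy each class with $O(n^{4/5}\log n)\cdot\mathrm{OPT}$ edges. We compute up to three candidates and keep the smallest. Let $u=\mathrm{OPT}/\kappa$.

*First candidate: the union of min-cost flows for the pairs of the class.* Each source of the class has out-degree more than $\kappa/2$ in the optimum, so there are at most $2u$ sources. Likewise there are at most $2u$ sinks. This candidate has at most $4u^2\,\mathrm{OPT}$ edges, which suffices if $u\le n^{2/5}$.

*Second candidate: all of $E$.* If $u>n^{2/5}$ and $\kappa\ge n^{4/5}$, then $\mathrm{OPT}\ge n^{6/5}$. Hence $|E|\le n^2\le n^{4/5}\,\mathrm{OPT}$.

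*Third candidate, computed when $\kappa<n^{4/5}$.* Let $x$ be an optimal solution of the cut LP of Appendix A for the class. Construct $H_0$ as in Section 4.1, with
$$E_L=E,\qquad k=\kappa,\qquad w=3\kappa,\qquad\rho=\lceil10^4w\ln n\rceil,\qquad\alpha=\rho+\lceil n^{4/5}\rceil.$$
The proof of Lemma 8 applies unchanged to these parameters.

We claim that $H_0$ satisfies the class when the event of Lemma 8 holds. Otherwise, let $S$ be a violated cut of $H=H_0$ for a pair $(s,t)$, and consider the test of $S$ and $W_0$. The vector $x$ supports an $s$-$t$ flow of value $r(s,t)$. Since $x\le1$, the flow paths that avoid $\delta_H(S)$ carry at least one unit. By Lemma 6, each of them has an $A$-$B$ subpath that avoids $W_0$. So $\varphi\ge1$, contradicting Lemma 8.

The expected size of $H_0$ is at most
$$4\alpha\sum_fx_f+\frac{2n^2\rho}{\alpha}=O(n^{4/5}\log n)\cdot\mathrm{OPT}+O(n^{6/5}\kappa\log n).$$
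If $u>n^{2/5}$, this is $O(n^{4/5}\log n)\cdot\mathrm{OPT}$. We repeat the construction until $H_0$ satisfies the class and has at most twice the size on the left-hand side. This takes $O(1)$ attempts in expectation. ∎

## 6 Conclusions

We showed that Directed Steiner Network has a sublinear approximation for requirements up to $n^{1/6-\varepsilon}$, and for all requirements on simple graphs with unit costs. For general costs and unrestricted $k$, we do not know whether any ratio $n^{1-\delta}$ is achievable. Our analysis pays once for each bit in the description of a test, so removing $k$ would need a different way to certify violated cuts.

We have no evidence that the exponent $7/8$ is tight. One loss comes from Lemma 5, which charges for all pairs of sampled edges, including pairs that are not adjacent in the shallow tree. A bound that follows the tree more closely could improve the ratio.

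## Appendix A: An $O(n)$ Approximation for All Requirements

We include this standard argument for completeness. For $S\subseteq V$, let $r(S)$ be the maximum of $r(s,t)$ over $s\in S$ and $t\notin S$. The *cut LP* minimizes $\sum_fc_fx_f$ over $x\in[0,1]^E$, subject to $\sum_{f\in\delta_E(S)}x_f\ge r(S)$ for all $\emptyset\ne S\subsetneq V$. It can be solved in polynomial time, with maximum flows as the separation oracle.

Keep each edge $f$ independently with probability $\min\{1,16nx_f\}$. The expected cost is at most $16n$ times the LP value.

Fix $S$, and suppose that $b<r(S)$ edges leaving $S$ are kept with probability 1. The other edges leaving $S$ have total $x$-value at least $r(S)-b\ge1$, so the expected number of them that are kept is at least $16n(r(S)-b)$. By the Chernoff bound, fewer than $r(S)-b$ of them are kept with probability at most $e^{-2n}$.

The sampled set is therefore feasible with probability at least $1-2^ne^{-2n}$. We repeat until it is feasible and costs at most $32n$ times the LP value, which takes $O(1)$ attempts in expectation.
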